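\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\ZZ{\mathbb Z}
\def\Acal{\mathcal A}
\def\Fcal{\mathcal F}
\def\Wcal{\mathcal W}
\def\PL{\textnormal{PL}}
\def\bdy{\partial}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Combinatorial Characterizations by a Single Vertex Link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cooper, Mavrakis and Patel call a family of manifolds locally combinatorially defined (LCD) when finitely many local models determine it. We show that for closed 3-manifolds one model is always enough: every nonempty LCD family consists of exactly those manifolds that have a triangulation in which all vertex links are isomorphic to one fixed 2-sphere. In particular, a single link serves for all closed 3-manifolds, where Cooper and Thurston used five, and each of the eight Thurston geometries is characterized by a single link.
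\end{abstract}

\maketitle

\section{Introduction}

The geometry of a closed surface can be read from one integer. If the surface is triangulated with $d$ triangles at every vertex, then it is spherical, Euclidean or hyperbolic according as $d<6$, $d=6$ or $d>6$. In dimension three the counterpart of $d$ is the link of a vertex. Given a triangulated 2-sphere $L$, let $\PL(L)$ be the family of closed connected 3-manifolds that have a simplicial triangulation in which every vertex link is isomorphic to $L$. This paper determines which families arise in this way.

Earlier work allows several links. Cooper and Thurston \cite{CT} found five links with which every closed orientable 3-manifold can be triangulated. An unpublished reduction to three is attributed to K.~Walker, and \cite{BMM} gives a related result for edge degrees. Cooper, Mavrakis and Patel \cite{CMP} begin from the case of one local model and pass to finitely many. They call a family \emph{locally combinatorially defined} (LCD) if it consists of exactly the manifolds having a triangulation in which each vertex has a neighborhood from a given finite list of triangulated balls with marked centers. They prove that these are the families of manifolds that immerse into some compact branched manifold. They also announce that each Thurston geometry gives an LCD family, and prove this for Sol in \cite{Sol}.

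One might expect a triangulation whose vertices all look alike to be far more restrictive. The main theorem says that it is not.

\begin{theorem}\label{main}
A nonempty family of closed 3-manifolds is LCD if and only if it equals $\PL(L)$ for a single triangulated 2-sphere $L$.
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] There is a triangulated 2-sphere $L$ such that every closed 3-manifold has a triangulation with all vertex links isomorphic to $L$.
\item[(b)] For each Thurston geometry $\mathbb X$ there is a triangulated 2-sphere $L_{\mathbb X}$ such that a closed 3-manifold admits the geometry $\mathbb X$ if and only if it has a triangulation with all vertex links isomorphic to $L_{\mathbb X}$.
\end{enumerate}
\end{corollary}

By duality and Steinitz's theorem, (a) says that combinatorial copies of one convex polyhedron tile every closed 3-manifold face to face. Part (b) is a three-dimensional version of the statement about surfaces. The spheres we construct are very large, and no attempt is made to minimize them.

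The difficulty is that every vertex added to repair one link has a link of its own to be repaired. Section \ref{sec:census} refines triangulations so that all kinds of simplices occur, locally, in fixed proportions. Section \ref{sec:units} ties them together into copies of one connected cluster, called a unit. Section \ref{sec:cyclic} builds a 3-sphere with a cyclic symmetry that is transitive on vertices, and Section \ref{sec:necklace} puts all the vertices of a unit on the boundary of a ball that also occurs in this sphere. In Section \ref{sec:equiv} a unit is attached along every translate of the ball, so that each vertex plays every role exactly once. One of these units belongs to the given manifold, and the others close up into balls. Section \ref{sec:examples} deduces Corollary \ref{cor}.

Several ingredients come from elsewhere. The counting of links by cobordism is in the spirit of Gaifullin \cite{Gai}. The cyclic sphere is obtained from the universal cover of a layered lens space of Jaco and Rubinstein \cite{JR}; see also \cite{Smi}, and \cite{KL} for triangulations described by differences. The use of matching rules to count and compute goes back to Berger \cite{Ber}.

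\section{Censuses}\label{sec:census}

This section shows that taking connected sums with triangulated 3-spheres can even out the local statistics of a triangulation. The main result is Proposition \ref{balance}.

A \emph{triangulation} is always simplicial. A \emph{pseudo-triangulation} is a 3-manifold glued from tetrahedra in which distinct simplices may have the same vertices. The \emph{ring} of an edge is its link, and its \emph{degree} is the length of the ring. To \emph{star} a simplex is to perform stellar subdivision at it. Joins are written $*$, and $\{u,v\}$ denotes an edge.

Let $\Acal$ be the free abelian group on the isomorphism classes $[A]$ of oriented triangulated 2-spheres. If $T$ is a triangulated closed 3-manifold with an orientation chosen on each vertex star, let $c(T)\in\Acal$ be the sum of its vertex links. Let $\Lambda\subset\Acal$ be generated by the differences $c(\Sigma)-c(\Sigma')$, where $\Sigma,\Sigma'$ are oriented triangulated 3-spheres. Write $C_p$ for the $p$-gon and $b_p$ for the class of its suspension. Then $c(C_p*C_q)=pb_q+qb_p$, and so
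\begin{equation}\label{25}
24\,c(C_3*C_4)=9\,c(C_4*C_4)+16\,c(C_3*C_3).
\end{equation}

\begin{lemma}\label{lattice}
The group $\Lambda$ contains $2\Acal$ and every $c(T)$.
\end{lemma}

\begin{proof}
Since $9+16-24=1$, equation \eqref{25} shows that $c(\Sigma)\in\Lambda$ for every 3-sphere $\Sigma$. Work modulo $\Lambda$. From $pb_q+qb_p\equiv0$ we get $2pb_p\equiv0$, and then $2p^2b_q\equiv0$ for all $p\ge3$. Hence $2b_q\equiv0$, and taking $p=3$ gives $b_q\equiv qb_3$. The vertex degrees of a 2-sphere $A$ have even sum, so the suspension of $A$ gives $[A]+[\bar A]\equiv0$. Here $\bar A$ has the opposite orientation.

Suppose $A'$ differs from $A$ by a bistellar move. The cones on $A$ and $A'$, with one tetrahedron between them, form a 3-sphere. Its links are $A$, $\bar A'$, and spheres that have a reflection symmetry. By \cite{Pac}, every $[A]$ is therefore congruent to a combination of spheres with reflection symmetry. Reversing orientations preserves $\Lambda$, so $[A]\equiv[\bar A]$ and $2[A]\equiv0$.

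Every closed 3-manifold bounds a compact 4-manifold \cite{Thom}. Extend $T$ over such a 4-manifold and add the cone on $T$. All vertex links of this complex other than $T$ are 3-spheres. In the sum of $c$ over all these links, the link of each edge is counted twice. Thus $c(T)\equiv0$.
\end{proof}

The \emph{type} of a vertex is its oriented link, and the type of an edge is its degree. All triangles have one type, and so do all tetrahedra. The \emph{census} of a set of simplices is the vector that counts them by type. A \emph{filling} is a triangulated ball whose boundary is that of a tetrahedron.

\begin{proposition}\label{balance}
Given finitely many triangulated 2-spheres, there are finitely many fillings and an oriented triangulated 3-sphere $O$ with the following property. Let $T$ be a triangulated closed connected 3-manifold with links among the given spheres. Then its tetrahedra $\Delta_i$ can be replaced by fillings so that the simplices of the result $T'$ are partitioned into \emph{groups}, one for each $i$. The $i$-th group lies in $\Delta_i$ and its four neighbors. It has the census of $O$ when a suitable orientation of $\Delta_i$ is carried to these neighbors.
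\end{proposition}

\begin{proof}
For a triangulation $U$, let $U^\sharp$ be obtained by replacing each tetrahedron by the boundary of the 4-dimensional cross-polytope with one facet removed. The opposite facet is called \emph{central}. Each simplex of $U^\sharp$ has its interior in one open simplex of $U$; share it equally among the vertices of that simplex. The share of a vertex depends only on its link. So the census of $U^\sharp$ is $\Phi(c(U))$ for a linear map $\Phi$ with rational coefficients. A connected sum along central tetrahedra changes the total census by a fixed vector $J$.

Choose a rooted spanning tree of the dual graph of $T$, and orient the $\Delta_i$ coherently along it. Assign each simplex of $T$ to a tetrahedron containing it, and orient the vertex stars accordingly. Let $p_i\in\Acal$ be the sum of the links of the vertices assigned to $\Delta_i$. Let $\rho_i$ be the sum of the $p_j$ over the subtree at $i$, with coefficients reduced modulo 2 to $0$ or $1$, except that $\rho_i=0$ at the root. By Lemma \ref{lattice},
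$$\delta_i=p_i-\rho_i+\sum_{j\text{ child of }i}\rho_j\ \in\Lambda .$$
Only finitely many vectors $\delta_i$ occur as $T$ varies. Write each as a combination of vectors $c(\Sigma)$ with coefficient sum zero. Make a list containing $e$ copies of each $\Sigma$ used, of $C_3*C_4$, and of the suspension of each given sphere. Let $g$ be the length of the list and $z$ the sum of $c$ over it.

For large $e$, each $z-\delta_i$ is a sum of exactly $g$ vectors $c(\Sigma)$. Attach the corresponding $\Sigma^\sharp$ to $\Delta_i^\sharp$ in a chain, by oriented connected sums along central tetrahedra. This defines $T'$. By \eqref{25}, $z$ is also a sum of $g+1$ vectors $c(\Sigma)$. Let $O$ be the chain formed from these $\Sigma^\sharp$. Its census is $\Phi(z)+gJ$.

Let the $i$-th group consist at first of the simplices interior to $\Delta_i$ or assigned to it. Up to moving shares within vertex stars of $T$, its census is
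$$\Phi(p_i+z-\delta_i)+gJ=\Phi(z)+gJ+\Phi(\rho_i)-\sum_{j\text{ child of }i}\Phi(\rho_j).$$
So, for each type, the excess over the census of $O$ is the divergence of a flow on the dual graph, bounded independently of $T$ and $e$. The excesses are integers, so the flow can be rounded to an integer flow. Types that depend on orientation flow only along the spanning tree, in integer amounts, and are left unchanged. For large $e$ the suspensions supply each group with enough simplices of every type that flows. Hand these to the neighboring groups as the flow prescribes.
\end{proof}

\section{Bricks and Units}\label{sec:units}

In this section an LCD family is described by one connected cluster of cells, with matching rules on its faces. The main result is Proposition \ref{unit}.

A pseudo-triangulation is \emph{colored} if its vertices have colors $0,1,2,3$ and every tetrahedron has all four. Cut each tetrahedron into four cubes in the usual way. The cubes at a vertex form its \emph{dual cell}. A square along which two cubes of a tetrahedron meet is a \emph{panel}. The panels dual to one edge form a \emph{face} of the two dual cells.

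\begin{definition}
A \emph{brick} is a colored dual cell with a \emph{key} written on each panel of its boundary. The key includes the colors of the dual edge. A \emph{unit} is a finite set of bricks, glued along some faces in the pattern of a tree by maps that preserve colors and keys. An \emph{assembly} is a closed connected colored pseudo-triangulation, with a key on each panel, whose dual cells are partitioned into copies of the unit.

A \emph{contact} is a pair of panels of the unit. It is \emph{closed} in a copy of the unit if the two panels coincide in the assembly.
\end{definition}

Later, units will be arranged around a cycle of length $q^3$, where $q$ is chosen after the unit. Exactly one position on the cycle must be distinguished, by a rule that does not depend on $q$.

\begin{lemma}\label{marker}
There is a finite set of \emph{symbols}, some of them \emph{marked}, and there are two relations on it, with the following property. Call a sequence of symbols $(s_j)_{j\in\ZZ/q^3}$ \emph{legal} if all pairs $(s_j,s_{j+2})$ satisfy the first relation and all pairs $(s_j,s_{j+q})$ satisfy the second. For every odd prime $q$ a legal sequence exists, and every legal sequence has exactly one marked term.
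\end{lemma}

\begin{proof}
Write $j=2i$ and impose the following rules on the positions $i$. Some positions are \emph{walls}. No two walls are consecutive, and the set of walls is invariant under adding $q$. A \emph{row} runs from one wall up to the next. A row of length $w$ carries two words $1^a0^{w-a}$ and $1^b0^{w-b}$ with $1\le a,b\le w$. Each of its positions also records whether $a=w$ and whether $b=w$. On translating the row by $q$, the number $a$ increases by one modulo $w$, and so does $b$ if $a=w$; otherwise $b$ is unchanged. A position is marked when it begins a row with $a=b=1$. Finally, there is a bit that changes from $i$ to $i+1$ exactly when $i$ is unmarked.

These rules involve only boundedly many steps of size $2$ and $q$ in $j$. Taking the contents of a bounded window as a symbol puts them in the required form.

Since $q^3$ is odd, the bit forces a marked position, so there are walls and every row has length $2\le w\le q$. The pair $(a,b)$ has period $w^2$, which must divide $q^2$. Hence $w=q$. The $q^2$ rows then carry $q^2$ different pairs, and exactly one position is marked. This configuration does obey the rules.
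\end{proof}

\begin{proposition}\label{unit}
Let $\Fcal$ be an LCD family of closed 3-manifolds. There is a unit with finitely many contacts, each labeled by a symbol, such that the following hold.
\begin{enumerate}
\item[(a)] In an assembly, every copy of the unit has exactly one closed contact. We say that it \emph{shows} the symbol of this contact.
\item[(b)] An assembly either belongs to $\Fcal$ and shows only marked symbols, or is a 3-sphere made of one unit that shows an unmarked symbol.
\item[(c)] For each marked symbol, every member of $\Fcal$ is a simplicial assembly showing only that symbol. Each unmarked symbol is shown by some simplicial assembly.
\end{enumerate}
\end{proposition}

\begin{proof}
The idea is to join the simplices of a group by wires of fixed length. The routes of the wires vary, and are set by a switch inside each tetrahedron. So that all tetrahedra contain the same parts, each contains every possible switch, and only one of them is in use.

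\step{Step 1: Tiles.}
By \cite[Theorem 1.1 and Lemma 5.6]{CMP}, there is a compact triangulated branched 3-manifold $\Wcal$ such that $\Fcal$ consists of the closed manifolds that immerse into $\Wcal$. Moreover, each of them has a triangulation $T$ for which the immersion is simplicial. The immersion is injective on vertex stars, so only finitely many links occur. Apply Proposition \ref{balance}, and identify each filling with a tetrahedron by a fixed PL homeomorphism. Let $T''$ and $O''$ be the barycentric subdivisions of $T'$ and $O$, colored by dimension. They immerse into $\Wcal\sqcup O$.

The \emph{datum} of a vertex of $T''$ or $O''$ is the isomorphism class of its colored star together with its embedding in $\Wcal\sqcup O$. There are finitely many data. The \emph{size} of a datum is its number of tetrahedra. The \emph{message} of a triangle is the triple of data of its vertices. It displays the two adjacent tetrahedra; call them sides $1$ and $2$, making this choice once for each message. The \emph{tile} of a tetrahedron lists, for each of its triangles, the message and the side on which the tetrahedron lies. A tile is \emph{real} if it maps to $\Wcal$.

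\medskip\noindent\textbf{Claim:} Suppose the tetrahedra of a closed connected colored pseudo-triangulation are given tiles. Suppose that across every triangle the messages agree and the sides differ, and that the number of tetrahedra at every vertex is the size of its datum. Then either all tiles are real and the manifold is in $\Fcal$, or none are real and it is a copy of $O''$.

\medskip\noindent\textbf{Proof of Claim:} The tiles define a map to $\Wcal\sqcup O$. The link of a vertex maps to the link in its datum without folding, hence by a branched covering. The condition on sizes says that the degree is one. So the map is an immersion, and an immersion into the sphere $O$ is a homeomorphism. \hfill$\blacksquare$

\step{Step 2: Routes.}
A simplex of $T''$ is a chain of simplices of $T'$. Put it in the group of the smallest member of the chain. The star of an edge, triangle or tetrahedron of $T'$ has an orientation-reversing symmetry. Hence there is a bijection from the simplices of $O''$ to those of any group, together with isomorphisms of their stars that preserve colors and orientations. We regard $O''$ itself as one group.

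Choose a \emph{root} tetrahedron in $O''$, and a \emph{base} tetrahedron in the star of every other simplex. Transfer these choices to all groups. Join the root of each group to each of its bases by a path in the dual graph that carries the one chosen orientation to the other. These \emph{routes} can be taken of length at most a constant $\tau$. Let $w\ge3$ bound the number of routes that meet one tetrahedron.

\step{Step 3: Hosts and switches.}
Fix a triangulated disc with the symmetries of an equilateral triangle, whose center has exactly three neighbors, all interior, and whose double $S$ is simplicial. A \emph{pipe} is a chain of cones on $S$ along an edge path, in which the two poles of each cone are the previous and the next vertex of the path. The edges of the path and the cone points are called \emph{core} simplices. Every core edge has a ring of length three, and reflection in the equators identifies these rings along the pipe. A pipe may meet a surface in an equatorial disc. It may also stop at a vertex that is not a cone point; this is a \emph{port}, declared to be a \emph{start} or an \emph{end}.

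The \emph{host} is a colored tetrahedron $\Delta$ with some disjoint open balls removed from its interior. These are the \emph{sockets}, and one of them is \emph{active}. There is one socket for each \emph{state}, as defined below. The host contains pipes leading from the active socket to ports, back to the active socket (\emph{loops}), or to a 2-face of $\Delta$ (\emph{crossings}). They are as follows. Ports are in the interior and have a blank label unless stated otherwise.
\begin{enumerate}
\item[(i)] There are $5w$ starts and $5w$ ends. One of the ends lies in each of the 14 open proper faces of $\Delta$. For each of $\tau$ \emph{rounds} there are $w$ loops, and $2w$ crossings to each 2-face.
\item[(ii)] For each 2-face there are two crossings numbered $1,2$, a start and an end labeled $\mu$ for every message $\mu$, and one loop fewer than there are messages.
\item[(iii)] For each vertex $v$ of $\Delta$ there are a start and an end at $v$, and an interior start and end labeled $n$ for every size $n$.
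\item[(iv)] There is a start for each state, and a pipe to a point $\star$ on each socket, including the active one.
\end{enumerate}
Let $E$ be the set of points where these pipes leave the active socket, not counting $\star$.

A state consists of a tile, a symbol that is marked exactly when the tile is real, and a pairing of the points of $E$ that come from (i). Each pair comes with one of the three identifications of rings that are compatible with orientation. This does not refer to (iv), so the definition is not circular. There will be one \emph{switch} $X_s$ for each state $s$. For each $s$, fix a placement of the switches in the sockets with $X_s$ active.

Extend the pairing of $s$ to all of $E$. In (ii), if the tile has message $\mu$ and side $\epsilon$, pair the start $\mu$ with crossing $\epsilon$ and the end $\mu$ with the other crossing. Lead each remaining start through a loop to the end with the same label. In (iii), if the tile gives $v$ size $n$, pair the start $n$ with the end at $v$, and the start at $v$ with the end $n$. Pair each remaining start with the end of the same label. In (iv), pair the start of $s'$ with the pipe to the socket in which $X_{s'}$ is placed.

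Every socket has a further set $E'$ of $|E|$ points. At the active socket these are joined in pairs by additional loops. The switch $X_s$ is a ball containing pipes from $E$ to $E'$ which, with these loops, realize the pairing of $s$. It also contains a pipe from $\star$ to an end in its interior. All sockets are identified with one oriented ball. So we can twist the pipes in such a way that the identification of the ring at the start of $s'$ with the ring at the end inside $X_{s'}$ is independent of $s$. At each inactive socket, join the points of $E$ to new starts and those of $E'$ to new ends.

Give all pipes the same number of core edges, counting a crossing together with its mirror image. Extend the triangulation of the pipes over the host and the switches, so that all switches agree on the tetrahedra that meet their boundaries. To do this, first choose the boundary triangulations, these collars and the links of the ports. Then use the fact that a triangulation of the boundary of a compact 3-manifold extends over it.

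\step{Step 4: Keys and the unit.}
Replace every tetrahedron of $T''$ or $O''$ by a host, with its switches placed according to a state that has the correct tile and the desired symbol. The pairings in (i) are chosen as follows. At each triangle and in each round, direct $w$ of the crossings each way. With the loops, every host then has $5w$ departures and $5w$ arrivals in each round. For each simplex $\sigma$ of a group other than the root, take a start of the root, depending only on the corresponding simplex of $O''$. Lead it along the route, one step in each round, let it wait in loops, and finish at the end of the base that lies in $\sigma$. The choice of $w$ leaves room for this. Match the remaining starts and arrivals to the remaining departures and ends arbitrarily, round by round.

The pipes now join up into \emph{wires}, each running from a start to an end. The length of a wire depends only on its start. The routes respect orientations. We can therefore choose the twists so that each wire following a route identifies its first and last rings just as the corresponding wire in $O''$ does. Label the two ports of (iii) at a vertex by the size of that vertex. Every wire then has the same label at both ports.

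Let $X$ be the barycentric subdivision of this complex. Its dual cells correspond to the simplices of the complex, and a panel corresponds to two members of a full flag. Keys are given by these rules, and all other keys record only colors.
\begin{itemize}
\item The key between a tetrahedron $t$ and a face $\sigma$ of $t$ is the position of the flag in the host or in $X_s$, with two exceptions. If $\sigma$ is a core simplex, record only the position of the flag in the star of $\sigma$, up to the symmetries of a pipe. Otherwise, if $t$ is in a switch and $\sigma$ in its boundary, record only the position in the common collar.
\item The key between a core edge and one of its endpoints records the label of the wire, and whether the endpoint is the head or the tail.
\end{itemize}

The simplices that are not core fall into connected \emph{pieces}: one for each open vertex, edge and triangle of $T''$, one for the rest of each host, and one for the interior of each switch. The bricks of a host or switch piece do not depend on where it is used. The bricks of the other pieces depend only on the colored star in $T''$. Choose a spanning tree of bricks in each piece. In hosts and switches, take it to connect the tetrahedra through interior triangles, with every other brick attached to a tetrahedron.

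Glue the core bricks of each wire to one another and to its start. Glue a wire to its end as well if it follows a route or comes from (iv). The resulting trees correspond to the groups, and by the choices above they are all isomorphic. This is the unit. For each state $s$, take a contact between a triangle of the active socket of the root and the tetrahedron of the root's switch $X_s$ that fits against it. Label it by the symbol of $s$. This proves (c).

\step{Step 5: Arbitrary assemblies.}
Any assembly is the barycentric subdivision of a complex whose tetrahedra are named, by their keys, as tetrahedra of the host or of a switch. The bricks of triangles force them to be glued as in the host or switch, or by the standard identification across a socket, or by reflection across $\bdy\Delta$. The bricks of edges force the correct degree at every edge not contained in an edge of $\Delta$. So the tetrahedra form unbranched coverings of the host and of the switches. These are simply connected, so we get disjoint copies. The edge degrees also show that each socket is filled by one switch, and that each 2-face of a host is glued to one other host.

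The hosts therefore form a colored pseudo-triangulation. Each host has a state, namely that of the switch in its active socket. The keys carry labels and directions along the cores. So the wires of (ii) force equal messages and different sides, and the wires of (iii) force the correct sizes. The Claim now gives (b). In the second case there is only one unit, because a unit has as many hosts as $O''$.

Finally, suppose the root of a unit has state $s$. The wire from the start of $s$ is led by the active switch to the end inside that same switch. This wire belongs to the unit, and it ends in the root's copy of $X_s$. So that copy is the active switch. The contact of $s$ is closed and no other is, which proves (a).
\end{proof}

\section{Cyclic Spheres}\label{sec:cyclic}

Here we construct a triangulation of $S^3$ with vertex set $\ZZ/N$ that is invariant under translation. It contains a long ball whose vertices have nearly distinct differences. The few coincidences among them will enforce Lemma \ref{marker}.

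The \emph{weight} of a pair $i,j\in\ZZ/N$ is $\pm(i-j)$. A set of edges of a complex \emph{generates} the smallest set containing it that includes the third edge of a triangle whenever it includes the other two.

\begin{proposition}\label{cyclic}
There is a constant $c_0\ge2$ with the following property. Let $h,h',m\ge2$ with $m\not\equiv2\pmod3$, and set $\ell=h+m-1+h'$. For infinitely many primes $q$ there is a translation-invariant triangulation $R$ of $S^3$ with vertex set $\ZZ/N$, where $N=q^3$. It contains a ball
$$B=\{0,\omega\}*(a_1,a_2,\dots,a_\ell),$$
the join of an edge and a path, whose translates have disjoint interiors. Let $R^\circ$ be the complement of these interiors. Then:
\begin{enumerate}
\item[(a)] The first $h$ of the $a_i$ form a progression with step $2$, and the last $h'$ form one with step $q$.
\item[(b)] If $j\ge i+2$, the weight of $a_i,a_j$ is not the weight of an edge of $R$. Two such pairs have the same weight only if one is a translate of the other within one of the two progressions.
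\item[(c)] The edges of $B$ have distinct weights, except for the steps of the progressions. A triangle of $R$ has edges of weights $a_i\ne a_j$ only if $|i-j|=1$.
\item[(d)] The number of tetrahedra of $R^\circ$ at an edge is either at most $c_0$ or tends to infinity with $q$. Among the edges of $B$, the latter happens exactly for the weights $2,q,\omega$.
\item[(e)] For each $i$, the edges of weights $a_i$ and $a_{i+1}$ generate all edges of $R^\circ$.
\item[(f)] Two neighbors of $0$ differ by $q^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define moves $\alpha(a,b)=(a+b,b)$ and $\beta(a,b)=(a,a+b)$. Starting from $(1,2)$, apply from left to right the word
$$\alpha^n(\beta\alpha)^m\beta\ \ \alpha^{q-1}\ \ \beta(\beta\alpha)^m\beta^n,$$
where $(a_*,q)$ is the pair reached just before $\alpha^{q-1}$. In terms of Fibonacci numbers, $q=(2n+1)F_{2m+2}+2F_{2m+1}$. The number $F_{2m+2}$ is odd, so by Dirichlet's theorem $q$ is prime for infinitely many $n$.

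Write $N=\xi a+\eta b$, with $(\xi,\eta)=(q,q^2-a_*)$ at the pair $(a_*,q)$. The move $\alpha$ subtracts $\xi$ from $\eta$, and $\beta$ subtracts $\eta$ from $\xi$. After $\alpha^{q-1}\beta$ we have $(\xi,\eta)=(a_*,q-a_*)$, which is the pair produced by $\alpha^n(\beta\alpha)^m$. The remaining moves undo this word. Hence the last pair has $N=a+2b$, with $a<b$.

For each pair $(a,b)$ in the sequence, take the translates of the tetrahedron $\{0,a,b,a+b\}$. Its faces $\{0,a,a+b\}$ and $\{0,b,a+b\}$ are translates of two faces of the next tetrahedron. The two remaining faces of the first tetrahedron are translates of each other, and so are those of the last. Modulo translation, this is a layered triangulation of a lens space \cite{JR}, whose two solid tori have meridians of weights $0$ and $N$. Our complex is its universal cover $S^3$. The weights of the edges are the entries of the pairs. These are distinct and less than $N/2$, and each triangle is determined by its edges. So the complex is simplicial.

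The two moves $\beta$ that follow $\alpha^{q-1}$ produce first $a_*+q^2$, which gives (f), and then a weight that we call $\omega$. The triangles $\{a,b,a+b\}$ with $a+b\le\omega$ form a strip $Z$. The first entries of the pairs lie in order along one side of it. The cone $0*Z$ is a ball whose translates have disjoint interiors.

Let $z<y$ be nonadjacent vertices of $Z$. Write $y=y^-+p$, where $y^-$ is the preceding weight. If $z<p$, then $y^-<y-z<y$. So $y-z$ is not a weight, and among differences of this kind it determines $y$ and $z$. If $z>p$, then $z=y-tp$ with $t\ge2$, and both lie in a progression of weights $z_0,z_0+p,\dots,y$ with $z_0<p$. In that case $y-z=(z_0+tp)-z_0$ is a difference of the first kind. Thus two nonadjacent pairs have the same difference only if they are translates within one such progression. In $Z$ these progressions have three terms, except for those with steps $2$ and $q$, which do not contain $\omega$.

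We may therefore retriangulate every translate of $0*Z$ as a cone from its vertex corresponding to $\omega$, and the result $R$ is still simplicial. It contains the join of $\{0,\omega\}$ with the side of $Z$ formed by first entries. Let $a_1,\dots,a_\ell$ be consecutive first entries with $a_h=2n+1$, so that $a_{h+m}=a_*$. For large $n$, statements (a), (b) and (c) follow from the preceding paragraph and the list of triangles.

An edge lies in boundedly many tetrahedra unless its weight is $\omega$, $\omega-2$, $\omega-q$, or the entry fixed by one of the three long powers in the word. This gives (d). For (e), each pair $(a,b)$ contributes a triangle $\{a,b,a+b\}$ of $R^\circ$ with weights $|a-b|,a,b$. Consecutive triples share two weights, so all the original weights are generated. The triangles joining $\omega$ to edges of $Z$ then give the new ones.
\end{proof}

\section{Necklaces}\label{sec:necklace}

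In this section every assembly $X$ is retriangulated so that the vertices of each unit lie in the star of one edge, and so that keys can be read from edge degrees. The new pseudo-triangulation is called $X^*$. Its properties are collected in Lemmas \ref{necklace} and \ref{recognize}.

\subsection*{Gaps and signals}
Shrink the four cubes of a colored tetrahedron by a factor of two towards its vertices. The \emph{gap} between them is a union of products $\sigma\times D(\sigma)$, where $\sigma$ is a face of positive dimension and $D(\sigma)$ is its dual cell in the tetrahedron. Triangulate the six panels finely, and order the vertices used. Order the vertices of $\sigma$ by color, and give the products the staircase triangulation. This adds no vertices.

Choose a triangle in the interior of each panel. The prism over it contains a tetrahedron with this triangle as base, on the brick of lower color, and with apex $d$ on the other brick. Subdivide the interior of the base and cone to $d$. Do this so that there are nine distinct interior vertices $p_i,p_i',w_i$ for $i=1,2,3$, with these properties: $p_1p_2p_3$ is a triangle; $w_i$ is adjacent to $p_i$ and $p_i'$; the $w_i$ are pairwise nonadjacent; and $p_i,p_i'$ have different numbers of neighbors. The $dp_i$ are the \emph{key edges} of the panel. Use this pattern in every tetrahedron of $X$.

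For each gluing in the tree of the unit, choose another interior triangle in one of its panels. The shrunken bricks of the unit and the prisms over these triangles form a ball $P$. Its boundary $K$ is a triangulated sphere. Every vertex so far lies on exactly one copy of $K$. The interior of $P$ is still to be triangulated.

A \emph{signal} for a contact is a pair of vertices of $K$, one on each of its two panels, at the same interior position. Different signals are put at distinct, nonadjacent positions, away from the triangles already used. The two vertices of a signal are then adjacent exactly when the contact is closed. There are no other edges between signal vertices of one unit.

Number the ordered pairs of contacts whose symbols violate the first relation of Lemma \ref{marker} by $c=1,\dots,C$. For each $c$, choose a signal $(f_c',g_c')$ for the first contact and a signal $(f_c,g_c)$ for the second. Arrange these $h=4C$ vertices in a block
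\begin{equation}\label{block}
f_C,f_C',\dots,f_1,f_1',\ g_1,g_1',\dots,g_C,g_C'.
\end{equation}
Both signals with index $c$ span $4c-2$ steps, and the primed one is one step later. Form a block of $h'$ vertices in the same way for the second relation.

\subsection*{Filling the ball}
We fill $P$ from the outside in, keeping every vertex on the boundary sphere of the remaining cavity. A \emph{flip} of an edge of this sphere is made by attaching a tetrahedron to its two triangles. First cone each triangle of $K$ to a new vertex, and then flip each edge of $K$. Every edge of the sphere now has a new endpoint, so it can be starred without affecting the gap.

Next we join the signal vertices into a path that runs through the second block and then the first. Suppose $v$ is to be joined to $v'$. The signal vertices span a forest in the sphere, so there is a path $v=v_0,v_1,\dots,v_j=v'$ with no signal vertex in its interior. Take a shortest one. Let $v_1^+$ be a new vertex coned over one of the two fans of triangles at $v_1$ between $v_0$ and $v_2$. If $j=2$, flip $v_1v_1^+$ to get the edge $vv'$. If $j>2$, replace $v_1$ in the path by $v_1^+$, which is not adjacent to $v_3$. The same cone and flip at $v_2$ now shortens the path. Repeating this creates $vv'$, keeps the earlier edges of the signal path, and creates no other edge between vertices of $K$.

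Now extend the signal path to a cycle through all vertices. To reach an unvisited vertex from the end of the path, take a shortest chain of triangles between them that crosses no edge of the path. Star the crossed edges in order. The new vertices form the required extension. When all vertices are visited, close up in the same way.

The cycle divides the sphere into two discs. Cone them to new vertices $u$ and $u'$, and fill the rest by the join of $\{u,u'\}$ with the cycle. The ring of $uu'$ is called the \emph{necklace}. It contains every vertex of $P$ except $u$ and $u'$.

\subsection*{Keys and the seed}
If $v$ is on the necklace and $\gamma$ is a simple cycle through $uu'$ in the link of $v$, we can \emph{split} $v$ along $\gamma$. This replaces $v$ by two vertices, coned to the two sides of $\gamma$ and joined by a necklace edge with ring $\gamma$. Subdividing a necklace edge $\nu$ times adds $\nu$ to the degree of each edge of its ring, and the new edges have degree $4$ or the length of the ring. We prepare some \emph{special} necklace edges for this operation.

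Consider a vertex $w_i$ in a panel with key $\kappa$. Its only neighbor across the gap is $d$. Its link with $d$ deleted is 2-connected, so the link contains a simple cycle $\gamma$ through the path $p_idp_i'$ and the edge $uu'$. Split twice along $\gamma$ to get consecutive vertices $w',w'',w'''$. Let $\gamma^*$ be $\gamma$ with $d$ replaced by $w'$, and split $w''$ along $\gamma^*$. The edge $w''w'''$, with ring $\gamma$, is special with parameter $\nu_{\kappa,i}$. The new edge with ring $\gamma^*$ is special with parameter $\nu_*$. Do this for every $w_i$ in $P$. These vertices are pairwise nonadjacent, so the operations are independent.

The \emph{seed} is a further configuration, which will fix how the links of neighboring vertices fit together. Let $k$ be a large even number. The boundary of the ball $\{x,y\}*(z_1,\dots,z_k)$ has the Hamiltonian cycle $y,z_1,x,z_2,\dots,z_k$. Cone the side containing $xy$ to $u$ and the other side to $u'$, and add the join of $\{u,u'\}$ with the cycle. In this 3-sphere the edge $xy$ has ring $u,z_1,\dots,z_k$, of odd length $k+1$. Make the following subdivisions, none of which changes that ring.
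\begin{itemize}
\item For $t=1$ and $t=k$, star $\{u,u',y,z_t\}$ at a vertex $z_t^+$. For $1<t<k$, put $z_t^+=z_{t+1}$.
\item For each $t$, star the triangle $\{u',z_t,z_t^+\}$. This creates a necklace edge with ring $u',y,z_t,u$. Star $\{u',x,z_2\}$ to create one with ring $u',z_1,x,u$.
\item For each $v\in\{x,y,z_1,\dots,z_k\}$, star a tetrahedron $\{u,u',v,v'\}$, where $v'$ is the vertex just inserted after $v$ in the second step, or $z_1^+$ if $v=y$. This creates a necklace edge with ring $u,u',v$.
\end{itemize}
The edges with these rings are special, each with its own parameter. Attach the sphere to $P$ by connected sum, identifying $\{u,u',y,z_k^+\}$ with a tetrahedron of $P$ around $uu'$. Choose that tetrahedron to contain no signal vertex and no vertex coming from a $w_i$; this can be arranged by a subdivision when the necklace is first made.

Finally, subdivide each special edge as many times as its parameter. This completes $P$ and $X^*$. The \emph{seed edges} are $xy$, $xz_1$, $ux$, $uy$, and all $yz_t$ and $uz_t$. Note that $xz_1$ is on the necklace, while $xy$ and the $yz_t$ are not.

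\begin{lemma}\label{necklace}
The number $k$ and the parameters can be chosen so that the following hold.
\begin{enumerate}
\item[(a)] The links of the vertices of $P$ are the same for every unit in every assembly. If $X$ is simplicial, so is $X^*$.
\item[(b)] The edges at $u$ and $u'$ generate all edges of $P$.
\item[(c)] Among the edges at vertices of $P$, a seed edge is determined by its degree. The degree of a key edge $dp_i$ is shared only by the edges $dp_i$ of panels with the same key. Both statements persist if the degrees of the edges in the star of $uu'$ are changed by at most $c_0$.
\item[(d)] The necklace has length $h+m-1+h'$ with $m\ge2$ and $m\not\equiv2\pmod3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The part of a link in the gap is determined by the brick, because the effect of the splittings on an apex $d$ depends only on the key. Before the splittings, the only edges of $P$ that join vertices of $K$ and are not in $K$ are those of the signal path. These are never edges of the gap. So the complex is simplicial at that stage, and the later operations keep it so.

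(b) During the filling, the edges of the cavity sphere generate all edges of $K$ and all edges added so far. This is clear for cones and flips. If $ab$ is starred at $e$, a use of a triangle $abc$ is replaced by uses of $aec$ and $ebc$. Hence (b) holds once $u,u'$ are added. It also holds in the seed sphere before subdivision, and it passes to connected sums. All the other operations are splittings. When $v$ is split into $v',v''$, the triangle $uv'v''$ gives $v'v''$. For $z$ in its ring other than an apex $d$, either of $v'z,v''z$ then gives the other, so the old derivations still work.

(c) Apart from $xy$, the edges that lie in no special ring have degree bounded independently of $k$ and the parameters. Take $k$ larger than this bound plus $c_0+6$. The degree of any other edge is a constant plus the sum of the parameters of the special rings containing it. Choose the parameters to grow so fast that different formal sums have values far apart. By the list of rings, each seed edge other than $xy$ has a formal sum shared by no other edge. The only edges whose sum contains $\nu_{\kappa,i}$ but not $\nu_*$ are the edges $dp_i$ and $dp_i'$ in panels with key $\kappa$, and these have different constants.

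(d) Add one to a parameter of the seed if necessary.
\end{proof}

\begin{lemma}\label{recognize}
Let $Y$ be a closed connected pseudo-triangulation containing disjoint copies of $P$ that cover its vertices. Suppose that the link of each vertex is isomorphic to its link in Lemma \ref{necklace}(a), by a map that is the identity on the part in $P$. Then $Y=X^*$ for an assembly $X$.
\end{lemma}

\begin{proof}
For a brick $v$, let $G_v$ be the part of the gap formed by the products $\sigma\times D(\sigma)$ with $v\in\sigma$, omitting the prisms that belong to $P$. Each tetrahedron of $G_v$ has a vertex on $v$, and any two such vertices are joined by an edge of $K$. The given isomorphisms agree around such an edge, since they agree on a tetrahedron of $P$ containing it. So they define a simplicial map $G_v\to Y$.

Take a panel of $v$ on which $v$ has the lower color, and consider the image of its tetrahedron $dp_1p_2p_3$. By Lemma \ref{necklace}(c), the image of $d$ is the apex of a panel with the same key in some brick $v'$. The maps of $G_v$ and $G_{v'}$ agree on this tetrahedron. Agreement passes across any triangle with vertices on both bricks, since such a triangle has only one other side in $Y$. It therefore spreads over the panel and into the next one. There the two apexes coincide, so the keys agree again. Going around the central edge of the face shows that the two faces have equally many panels. We get a gluing of a face of $v$ to a face of $v'$ that preserves colors and keys. For a face in the tree of the unit this is the given gluing, because the two maps already agree next to the omitted prism.

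A unit has equally many panels of each key on the lower and the higher side, since an assembly exists. So every face is glued exactly once. Agreement spreads further over the products with $\dim\sigma\ge2$, so the cubes close up in fours to form tetrahedra. This defines an assembly $X$ and a map $X^*\to Y$ that is bijective on vertices and on their links.
\end{proof}

\section{Equivalence Theorem}\label{sec:equiv}

We can now prove Theorem \ref{main}. The family $\PL(L)$ is LCD, with the cone on $L$ as its only model. For the converse, fix a nonempty LCD family $\Fcal$, the unit of Proposition \ref{unit}, and the ball $P$ of Section \ref{sec:necklace}.

Delete from the necklace the edge between the two blocks. The join of $\{u,u'\}$ with the remaining path is a ball in $P$. Identify it with the ball $B$ of Proposition \ref{cyclic} so that $u=0$, $u'=\omega$, and the two blocks become the two progressions.

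Let $X$ be a finite disjoint union of assemblies, whose units are divided into \emph{packets}, each indexed by $\ZZ/N$. Remove the interior of $B$ from every unit of $X^*$. For each packet take a copy of $R^\circ$, and glue the $j$-th unit to it along $\bdy B+j$. The result is a pseudo-triangulation, called a \emph{merger}.

Each vertex of a merger lies in a copy of $R$, and it is the image of each vertex of $P$ for exactly one $j$. Its link is the link in $R$, with the disc cut out by each translate of $B$ replaced by the corresponding disc from $X^*$. By translation invariance and Lemma \ref{necklace}(a), \emph{all vertices of all mergers have the same link}. This is the sphere $L$. By parts (c) and (d) of Proposition \ref{cyclic}, we can take $q$ so large that in a merger the degree of a seed edge is shared only by its copies.

\begin{lemma}\label{merger}
If a merger is simplicial, then each packet shows a legal sequence. The converse holds if $X$ is simplicial. A connected merger in which each packet shows a legal sequence is homeomorphic to a component of $X$ that belongs to $\Fcal$.
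\end{lemma}

\begin{proof}
An edge of a merger that is not in a copy of $R$ either joins two different units or joins nonconsecutive vertices $a_i,a_j$ of one unit. By Proposition \ref{cyclic}(b), an edge of the latter kind never has the same endpoints as an edge of $R$. Two of them from different units can have the same endpoints only if they lie in a block. By \eqref{block}, this happens exactly when $f_c'g_c'$ is an edge in unit $j$ and $f_cg_c$ is an edge in unit $j+2$ or $j+q$, according to the block. That is exactly a violation of legality. This proves the first statement.

Suppose all sequences are legal. By Lemma \ref{marker} and Proposition \ref{unit}(b), each packet has one unit in a member of $\Fcal$, and its other units are 3-spheres. Attaching those spheres replaces balls of $R$ by balls. So attaching the packet replaces the ball $B$ of the remaining unit by another ball. This proves the last statement.

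It also shows that the vertices of each component of $X^*$ stay distinct in the merger. If $X$ is simplicial, there are then no multiple edges. Two simplices with the same edges, not all in $R$, lie in one component of $X^*$ and so coincide. A simplex of $X^*$ with all its edges in $B$ lies in $B$, so the remaining simplices lie in copies of $R$, which is simplicial.
\end{proof}

Given $M\in\Fcal$, fix a legal sequence and use Proposition \ref{unit}(c) to write $M$ as a simplicial assembly showing its marked symbol. Complete each unit to a packet with $N-1$ spheres showing the other symbols. By Lemma \ref{merger} the merger is a triangulation of $M$. Thus $L$ is simplicial and $\Fcal\subset\PL(L)$. The reverse containment follows from Lemma \ref{merger} and the next result.

\begin{lemma}\label{rigid}
Every triangulated closed connected 3-manifold $M$ with all links isomorphic to $L$ is a merger.
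\end{lemma}

\begin{proof}
Fix an isomorphism of each link of $M$ with $L$. In a merger, let $Q$ be the union of a copy of $R^\circ$ with the $N$ copies of $P\setminus\operatorname{int}B$ attached to it. The group $\ZZ/N$ acts on $Q$. An orbit of edges of $Q$ determines two vertices of $L$, its \emph{ends}, and an identification of their links in $L$. Call the orbit \emph{rigid} if every edge of $M$ that has one of these ends also has the other, with this identification.

If two edges of a triangle of $Q$ have rigid orbits, so does the third. Indeed, the two edges determine how an adjacent tetrahedron appears in the links of all three vertices, and an identification of rings is determined by one tetrahedron.

\medskip\noindent\textbf{Claim:} The orbits of $ux$ and $uz_1$ are rigid.

\medskip\noindent\textbf{Proof of Claim:} Say that an edge of $M$ has \emph{kind} $f$ if it has the degree of the seed edge $f$. We use the following remark. Suppose two sides of a triangle of $M$ have kinds $yz_t$ and $f$. The corner between them is an edge of $L$, so it occurs in a merger. There the triangle lies in the unit that contains $yz_t$, because $yz_t$ is not in $B$. By Proposition \ref{cyclic}(c) its other side is the edge $f$ of that unit. So $f$ and $yz_t$ span a triangle of $P$, and the corner is the one at their common vertex.

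Let $V$ be a vertex of $M$, and let $VW$ be the edge that at $V$ is the $y$-end of $xy$. At $W$ it is also an end of $xy$. Suppose it is the $y$-end. The two ends then label the ring by $u,z_1,\dots,z_k$ in two ways, which differ by a dihedral symmetry. By the remark, a vertex labeled both $z_t$ and $z_{t'}$ has $|t-t'|=1$. Since $k>6$, the symmetry is a rotation by one step. So at every vertex of the ring, the corner facing $VW$ is the corner at $y$ of a triangle $yzz'$, with $z,z'$ consecutive in the ring of $xy$. Exactly one of the two tetrahedra at that triangle contains $xy$. Hence exactly one of the two ring edges at each vertex of the ring has kind $xy$. This is a perfect matching of a cycle of odd length, which is impossible.

So $VW$ is the $x$-end at $W$. Let $U$ and $Z$ be the ring vertices that $W$ labels $u$ and $z_1$. By the remark, $V$ cannot label $U$ by any $z_t$, so it labels it $u$. It must then label $Z$ by $z_1$. The corner of $VWZ$ at $Z$ is that of $xyz_1$ at $z_1$. The vertices $x,y$ are not consecutive on the necklace, so by Proposition \ref{cyclic}(c) the corner of $VWU$ at $U$ is that of $xyu$ at $u$. Seen from $U$, the edge $UZ$ is therefore $uz_1$ or $uz_k$. The remark, applied at $Z$ in the triangle $UVZ$, excludes $uz_k$. Seen from $Z$, this edge is $z_1u$ or $z_1z_2$, and its degree shows that it is $z_1u$.

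Thus all four corners of the tetrahedron $WVUZ$ are those of $xyuz_1$. There is one such tetrahedron for each vertex $V$, and it is determined by any one of its corners. Since $M$ is finite, each of these four corners at each vertex of $M$ lies in one of them. \hfill$\blacksquare$

\medskip
The vertices $x$ and $z_1$ are consecutive on the necklace. By Proposition \ref{cyclic}(e) all edge orbits of $R^\circ$ are rigid, and then by Lemma \ref{necklace}(b) all edge orbits of $Q$ are rigid.

The complex $R^\circ$ is simply connected. So for each vertex $V$ of $M$ there is a unique simplicial map $\phi:R^\circ\to M$ that sends $0$ to $V$ and respects the identifications with $L$. If $\phi(i)=\phi(j)$ with $i\ne j$, then by uniqueness $\phi$ is invariant under translation by $i-j$, and hence by $q^2$. By Proposition \ref{cyclic}(f), two edges at $V$ would then have the same endpoints. So $\phi$ is an embedding. By Lemma \ref{necklace}(b) it extends to an embedding of $Q$. The vertices of $M$ are therefore covered by disjoint copies of $Q$.

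Remove the tetrahedra of each $R^\circ$, separate what remains along the spheres $\bdy B+j$, and fill each sphere with $B$. At each vertex this undoes the construction of $L$. Every component of the result satisfies the hypothesis of Lemma \ref{recognize}, so it comes from an assembly. Hence $M$ is a merger.
\end{proof}

\noindent This completes the proof of Theorem \ref{main}.

\section{Examples}\label{sec:examples}

The torus bundles, the closed orientable 3-manifolds, and the Sol manifolds are LCD families \cite{CMP,Sol}. By Theorem \ref{main}, each is characterized by one link. Corollary \ref{cor} follows in the same way from the next proposition. For the geometries it is the statement announced in \cite{CMP}. We include a proof, by standard tiling methods, so that the corollary does not depend on that announcement.

\begin{proposition}
The family of all closed 3-manifolds is LCD, and so is the family of those with a given Thurston geometry.
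\end{proposition}

\begin{proof}
Let $\Fcal$ be one of these families. It is closed under finite covers. There is also a Turing machine that halts exactly on the triangulations of members of $\Fcal$. Indeed, a closed 3-manifold is geometric if and only if it is finitely covered by one of the following, and the cover determines the geometry: $S^3$, $S^2\times S^1$, an orientable circle bundle over an orientable surface of positive genus, or an Anosov or pseudo-Anosov mapping torus \cite{Sco,Thu,Agol,MS,DL}. These manifolds can be listed by an algorithm \cite{BH}, as can finite covers and sequences of bistellar moves \cite{Pac}.

Every closed 3-manifold has a triangulation with links of universally bounded size, obtained by rescaling a Riemannian metric and applying \cite{BDG}. Let $T$ be the barycentric subdivision of such a triangulation, and cut it into cubes as in Section \ref{sec:units}. A cube has a color, and its axes are directed and named by the other three colors. Divide each cube into $n^3$ small cubes. We impose rules on labeled cubulations with bounded links. Each rule involves only small cubes with a common vertex.

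Each small cube has a color and named, directed axes, and each of its faces is \emph{inner} or \emph{outer}. Inner faces are glued by translations. These commute, and they preserve which faces are outer in the other two directions. So each component under inner gluings is a product of three paths or cycles.

For each two axes, the cubes carry a sign $<$, $=$ or $>$, constant along the third axis. Along the first axis the only consecutive pairs allowed are $(<,<)$, $(<,=)$, $(=,>)$ and $(>,>)$, and a path may not begin with $>$ or end with $<$. The reversed rule holds along the second axis. If one factor is a path, it follows that all three are paths of the same length, and that $=$ marks the diagonals. Three cycles are excluded by requiring the planes in one direction to carry tilings by an aperiodic set of Wang tiles \cite{Ber}. So the components are large cubes. Outer faces are glued as the colors prescribe, with four small cubes around each edge interior to a large face. The large cubes then meet face to face.

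Each large cube carries a word, written along each axis and copied between the axes along the diagonals. The word names a triangulation $T$ as above and one of its cubes. For each face of that cube, a separate track names $T$ and the face. Labels constant on the large cube record on which side of each face it lies, and the degree of each of its edges. One coordinate plane carries the space-time diagram of a halting computation, which checks these data and that $T$ is in $\Fcal$. Across each large face the tracks must agree and the sides must differ. Each large edge must have its recorded degree.

A closed connected manifold obeying these rules maps to some $T$ in $\Fcal$, cube by cube, without folding or branching. It is a finite cover of $T$, so it is in $\Fcal$. Conversely, $T$ obeys the rules for large $n$. After barycentric subdivision the rules are a finite set of labeled local models. So $\Fcal$ is LCD by \cite[Lemma 3.5]{CMP}, which removes labels.
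\end{proof}

Theorem \ref{main} and Corollary \ref{cor}(a) fail for surfaces, and the latter fails in every even dimension. If all links of a triangulation are isomorphic to $L$, then its Euler characteristic is the number of vertices times a constant depending only on $L$. So a sphere and a torus of even dimension never share a link. The odd dimensions above three are not treated here.

\end{document}
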